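\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\bR{{\mathbf R}}\def\bE{{\mathbf E}}\def\bS{{\mathbf S}}
\def\cX{{\cal X}}\def\cY{{\cal Y}}\def\cZ{{\cal Z}}\def\cN{{\cal N}}
\def\cC{{\cal C}}\def\cD{{\cal D}}\def\mR{{\mathfrak R}}
\def\Xs{\cX_{\rm s}}
\def\Risk{{\rm Risk}}\def\RiskOpt{{\rm RiskOpt}}\def\Prob{{\rm Prob}}
\def\KL{{\rm KL}}\def\Tr{{\rm Tr}}\def\rank{\mathop{\rm rank}}
\def\Argmin{\mathop{\rm Argmin}}
\def\qed{\hfill$\square$\par\medskip}
\def\Proof{\noindent\textbf{Proof.} }
\let\wh\widehat

\title{On Near-Optimality of Polyhedral Estimates\\ over General Symmetric Signal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Juditsky and Nemirovski proved that polyhedral estimates are nearly minimax in linear inverse problems with sub-Gaussian noise when the signal set and the dual unit ball of the error norm are spectratopes. We show that a nearly minimax polyhedral estimate exists for every centrally symmetric convex compact signal set and every norm, under sub-Gaussian, Poisson and discrete observations. With $m$ observations and confidence level $1-\epsilon$, the nonoptimality factor is $O(\ln(2+m/\ln(1/\epsilon)))$, and it is the square root of this for Euclidean norms. Both factors are best possible for all $m$ and all $\epsilon\le1/8$. Without symmetry, every polyhedral estimate can lose a power of $m$. The general result may require exponentially many contrasts. In the spectratopic case we also give an efficient design which removes the factor $\sqrt{\ln m}$ from the known guarantee.
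\end{abstract}

\section{Introduction}
\subsection{Motivation}\label{sec:mot}
The subject of this paper is the following linear inverse problem.
\begin{quote}\em
An unknown signal $x$ lies in a known convex compact set $\cX\subset\bR^n$. One observes
\[\omega=Ax+\xi\in\bR^m,\]
where $\xi$ is random noise, and wants to estimate $w=Bx\in\bR^\nu$ with small error in a norm $\|\cdot\|$. The matrices $A$, $B$ and the norm are given.
\end{quote}
One would like a single family of estimates which contains a nearly minimax member whatever the data are. For $\nu=1$ and the standard noise models, affine estimates form such a family \cite{Don,JN09}. For vector-valued $w$ and Gaussian noise, linear estimates are nearly minimax when $\cX$ and the unit ball $\cB_*$ of the conjugate norm are {\sl spectratopes} \cite{JN18}, but they fail already on the $\ell_1$-ball.

This led Juditsky and Nemirovski \cite{JN} to study the {\sl polyhedral estimate} associated with a {\sl contrast matrix} $H\in\bR^{m\times N}$:
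\begin{equation}\label{est}
\wh w^H(\omega)=B\wh x,\qquad \wh x\in\Argmin_{u\in\cX}\|H^T(\omega-Au)\|_\infty .
\end{equation}
Their main result \cite[Proposition 4.5]{JN} concerns sub-Gaussian noise and spectratopes $\cX$, $\cB_*$ of sizes $D$, $F$ (see Section \ref{sec:eff}). It provides an efficiently computable $H$ whose risk at confidence level $1-\epsilon$ is at most
\begin{equation}\label{old}
O(1)\sqrt{\ln(2D)\ln(2F)\ln(2m/\epsilon)}\;\RiskOpt_{1/8},
\end{equation}
where $\RiskOpt_\epsilon$ is the minimax risk at level $1-\epsilon$. Thus, for general $A$ and $B$, the guarantee covers the same geometries as the one for linear estimates. Beyond them, near-optimality is shown in \cite{JN} for certain diagonal problems.

Later work \cite{JN22} improved the design for intersections of ellitopes with polytopes, and pointed out the lack of near-optimality results for nondiagonal problems of this kind. A recent summary is given in \cite[Section 2.2]{JN26}. For direct Gaussian observations and Euclidean loss, Neykov characterized the minimax rate over any convex set \cite{Ney22}, and built efficient near-optimal estimates for certain type-2 bodies \cite{Ney25} and for balls of symmetric norms \cite{Ney26}. I know of no earlier near-optimality result for (\ref{est}) that covers arbitrary $A$, $B$, norms and symmetric sets.

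\bigskip\noindent\textbf{Motivating example.} Let $\cX$ be the unit nuclear norm ball in $\bR^{d\times d}$, let $A=B=I$, let $\|\cdot\|$ be the Frobenius norm, and let $\xi\sim\cN(0,\sigma^2I)$. If $\wh x$ minimizes the spectral norm $\|\omega-u\|_{\rm sp}$ over $u\in\cX$, then with probability at least $7/8$
\begin{equation}\label{nuc}
\|\wh x-x\|^2\le\|\wh x-x\|_{\rm nuc}\|\wh x-x\|_{\rm sp}\le4\|\xi\|_{\rm sp}\le O(1)\sigma\sqrt d .
\end{equation}
The spectral norm is within a factor 2 of a norm $\|H^T\cdot\|_\infty$, so a polyhedral estimate does equally well. This $H$ has exponentially many columns, and Section \ref{sec:many} shows that the risk bound of \cite{JN} cannot be near-optimal here with polynomially many. To find out what the scheme (\ref{est}) can do statistically, we therefore leave $N$ unrestricted.

\subsection{Main results}
Let $\epsilon\le1/8$ and $\Lambda=\ln\big(2+m/\ln(1/\epsilon)\big)$.
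\begin{enumerate}
\item For {\sl every} centrally symmetric $\cX$ and all $A$, $B$, $\|\cdot\|$, some polyhedral estimate has risk at most $O(1)\Lambda\,\RiskOpt_\epsilon$. For Euclidean norms the factor is $O(1)\sqrt\Lambda$. This holds in all three observation schemes of \cite{JN} (Proposition \ref{main}). In the spectratopic case it removes the whole factor $\sqrt{\ln(2m/\epsilon)}$ from (\ref{old}), with $\RiskOpt_\epsilon$ as the benchmark.
\item The factors $\Lambda$ and $\sqrt\Lambda$ are optimal up to absolute constants for all $m$ and $\epsilon$ (Proposition \ref{sharp}).
\item Symmetry cannot be dropped: without it, all polyhedral estimates may lose a factor of order $m^{1/12}$ (Proposition \ref{asym}).
\item In the spectratopic case, $\ln(2m/\epsilon)$ in (\ref{old}) can be replaced with $\ln(1/\epsilon)$ by an efficient design (Proposition \ref{eff}).
\end{enumerate}
The first result is an existence statement and gives no efficient way to find $H$. The second and third concern the actual risk of (\ref{est}), and not only an upper bound on it.

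The plan of the main proof comes from the spread lemma and the fractional Kahn--Kalai theorem \cite{ALWZ,FKNP}, in the Bayesian form of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. There, a duality due to Talagrand turns the absence of a cheap cover into a spread distribution, which is then shrunk in logarithmically many rounds. Such dual distributions serve as priors in \cite{LPRZ}; see also \cite{Zad} for a Bayesian treatment of Gaussian suprema. In our setting the shrinking step replaces a random signal with its posterior mean, which convexity keeps inside the signal set.

Section \ref{sec:prob} fixes the setting, and Section \ref{sec:main} proves the upper bound. Section \ref{sec:lim} states the lower bounds, and Section \ref{sec:size} deals with contrast matrices of polynomial size. The two longer constructions are in the appendix.

\section{The problem and admissible contrasts}\label{sec:prob}
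\subsection{Observation schemes and risks}
We write $\omega=Ax+\xi_x$ and consider the three schemes of \cite{JN}.
\begin{itemize}
\item {\sl Sub-Gaussian case:} $\bE\,e^{h^T\xi_x}\le e^{\sigma^2\|h\|_2^2/2}$ for all $h\in\bR^m$ and $x\in\cX$.
\item {\sl Discrete case:} $Ax$ is a probability vector for every $x\in\cX$, and $\omega$ is the empirical distribution of $K$ independent draws from it.
\item {\sl Poisson case:} $Ax\ge0$ on $\cX$, and the entries $\omega_i\sim{\rm Poisson}([Ax]_i)$ are independent.
\end{itemize}
The $\epsilon$-risk of a Borel estimate $\wh w$ is the infimum of those $\rho$ for which $\Prob\{\|\wh w(\omega)-Bx\|>\rho\}\le\epsilon$ for all $x\in\cX$. Its infimum over all estimates is $\RiskOpt_\epsilon$. In the sub-Gaussian case, as in \cite{JN}, $\RiskOpt_\epsilon$ refers to the noise $\cN(0,\sigma^2I_m)$, while our upper bounds hold for all sub-Gaussian noises at once.

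Any optimal solution may be used in (\ref{est}). Accordingly, $\Risk_\epsilon[H]$ is the infimum of those $\rho$ for which, for every $x\in\cX$, with probability at least $1-\epsilon$ {\sl all} optimal solutions satisfy $\|B(\wh x-x)\|\le\rho$. Lower bounds need such a convention, since for $H=0$ every $\cX$-valued estimate is a selection of optimal solutions.

\paragraph{Notation.} Throughout, $0<\epsilon\le1/8$ and $\ell=\ln(1/\epsilon)$. We put $\Xs=\frac12(\cX-\cX)$; if $\cX$ is symmetric about a point $\bar x$, then $\cX=\bar x+\Xs$. The symbols $O(1)$, $c$, $C$ stand for positive absolute constants. We denote Kullback--Leibler divergence by $\KL$ and mutual information by $I(\cdot\,;\cdot)$.

\subsection{Admissible contrast matrices}
We call $H$ {\sl admissible} if $\Prob\{\|H^T\xi_x\|_\infty>1\}\le\epsilon$ for all $x\in\cX$. For such $H$,
\begin{equation}\label{RH}
\Risk_\epsilon[H]\le\mR[H]:=\max\{\|Bz\|:\ z\in2\Xs,\ \|H^TAz\|_\infty\le2\}.
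\end{equation}
Indeed, if $\|H^T\xi_x\|_\infty\le1$, the optimal value in (\ref{est}) is at most 1, so $z=\wh x-x$ is feasible in (\ref{RH}). This is \cite[Proposition 2.1]{JN}. In that paper admissibility is ensured by allowing each column failure probability $\epsilon/N$, which we do not require. The class of estimates is the same, because (\ref{est}) does not change when $H$ is multiplied by a positive scalar.

\section{Near-optimality over symmetric signal sets}\label{sec:main}
\subsection{The result}
\begin{proposition}\label{main}
In the sub-Gaussian, Discrete or Poisson case, let $\cX$ be a centrally symmetric convex compact set, and let $A$, $B$, $\|\cdot\|$ be arbitrary. Put
\[r=\min[\rank A,\rank B],\qquad J=\lceil\log_2(1+r/\ell)\rceil .\]
There is an admissible $H$ such that
\begin{equation}\label{mainb}
\Risk_\epsilon[H]\le\mR[H]\le150\,\RiskOpt_\epsilon+48J\,\RiskOpt_{1/8}.
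\end{equation}
If $\|\cdot\|$ is a Euclidean norm, $J$ in {\rm(\ref{mainb})} can be replaced with $\sqrt J$.
\end{proposition}
Since $\RiskOpt_{1/8}\le\RiskOpt_\epsilon$ and $r\le m$, this gives the factors announced in the introduction.

In outline, if no good $H$ exists, then there is a random signal $z$ with large $\|Bz\|$ which linear forms of the observation barely detect. We show that $\bE\|Az\|_2^2$, suitably normalized, can then be halved while $Bz$ moves by only $O(1)\RiskOpt_{1/8}$. After $J$ halvings a two-point bound applies.

\subsection{Two properties of the observation schemes}
Let $\cX=\bar x+\Xs$. For $z\in\Xs$, let $Q_z$ be the distribution of the observation of $\bar x+z$, with Gaussian noise in the sub-Gaussian case.
\begin{lemma}\label{lem:os}
There is a diagonal matrix $S$ such that, with $\bar A=SA$ and $\cY=\bar A\Xs$,
\begin{align}
\bE\exp\{h^TS\xi_x\}&\le\exp\{2\|h\|_2^2\}&&\forall\,h\in\cY,\ x\in\cX,\label{mgf}\\
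\KL(Q_z\|Q_0)&\le\|\bar Az\|_2^2&&\forall\,z\in\Xs.\label{kl}
\end{align}
Consequently,
\begin{equation}\label{two}
\|Bz\|^2\le4\,\RiskOpt_\epsilon^2\,\big(1+4\|\bar Az\|_2^2/\ell\big)\qquad\forall z\in\Xs.
\end{equation}
\end{lemma}
\Proof In the sub-Gaussian case take $S=\sigma^{-1}I$. In the other two cases let $\mu=A\bar x$, and set $K=1$ in the Poisson case. Since $A(\bar x\pm z)\ge0$, we have $|[Az]_i|\le\mu_i$ on $\Xs$ and $Ax\le2\mu$ on $\cX$. Coordinates with $\mu_i=0$ vanish identically and can be ignored. Put $S_{ii}=\sqrt{K/\mu_i}$.

For $h=\bar Az$ let $g_i=[Az]_i/\mu_i\in[-1,1]$. Then $h^TS\xi_x=Kg^T\xi_x$, and in both cases
\[
\ln\bE\,e^{Kg^T\xi_x}\le K\sum_i[Ax]_i(e^{g_i}-1-g_i)\le2K\sum_i\mu_ig_i^2=2\|h\|_2^2 .
\]
In both cases we also have
\[\KL(Q_z\|Q_0)\le K\sum_i\mu_i[(1+g_i)\ln(1+g_i)-g_i]\le K\sum_i\mu_ig_i^2=\|h\|_2^2 .\]

If $\|\bar Az\|_2^2\le\ell/4$, the two error probabilities of any test between $Q_z$ and $Q_0$ sum to at least $\frac12e^{-\KL(Q_z\|Q_0)}\ge\frac12\epsilon^{1/4}>2\epsilon$ \cite[Lemma 2.6]{Tsy}. An estimate with $\epsilon$-risk below $\|Bz\|/2$ would give a test with both errors at most $\epsilon$. Hence $\|Bz\|\le2\RiskOpt_\epsilon$ for such $z$. Scaling a general $z$ towards the origin gives (\ref{two}).\qed

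\subsection{Contrasts and faint signals}
We call a random vector $z$ with values in $\Xs$ {\sl faint} if
\begin{equation}\label{faint}
\bE\exp\{6h^T\bar Az\}\le\exp\{2\|h\|_2^2+\ell\}\qquad\forall h\in\cY .
\end{equation}
\begin{lemma}\label{lem:dual}
For every $R>0$, either there is an admissible $H$ with $\mR[H]\le12R$, or there is a faint $z$ with $\|Bz\|\ge R$ almost surely.
\end{lemma}
\Proof Let $\cZ=\{z\in\Xs:\|Bz\|\ge R\}$. If $\cZ$ is empty, take $H=0$. Otherwise consider the continuous payoff
\[k(h,z)=e^{-2\|h\|_2^2}\cosh(6h^T\bar Az)\]
on the compact set $\cY\times\cZ$. By the minimax theorem for mixed strategies, one of two cases occurs.

In the first case, some distribution of $z$ on $\cZ$ satisfies $\bE\,k(h,z)\le1/\epsilon$ for all $h\in\cY$. Multiplying $z$ by an independent random sign gives the required faint vector.

In the second case, some probability measure $\pi$ on $\cY$ satisfies $\int k(h,z)\pi(dh)>1/\epsilon$ for all $z\in\cZ$. Put
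\[\phi(y)=\int e^{-2\|h\|_2^2}\cosh(h^TSy)\,\pi(dh),\qquad\cC=\{y:\phi(y)\le1/\epsilon\}.\]
The set $\cC$ is closed, convex and symmetric, and contains the origin. By (\ref{mgf}) we have $\bE\,\phi(\xi_x)\le1$, so $\Prob\{\xi_x\notin\cC\}\le\epsilon$ for all $x$.

For $z\in\cZ$ we have $6Az\notin\cC$. Hence there is a vector $g$ with $|g^Ty|\le1$ on $\cC$ and $6g^TAz>1$. By compactness, finitely many such vectors serve all $z\in\cZ$. Take them as the columns of $H$, which is then admissible. If $z$ is feasible in (\ref{RH}), then $z/12\in\Xs$ and $6\|H^TA(z/12)\|_\infty\le1$. Thus $z/12\notin\cZ$, that is, $\|Bz\|<12R$.\qed

\subsection{Shrinking a faint signal}
The next lemma uses the Donsker--Varadhan inequality in the way familiar from information bounds on selection bias \cite{RZ}.
\begin{lemma}\label{lem:inf}
Let $z$ be faint, let $\zeta$ be a random variable on the same probability space, and let $z^+=\bE\{z|\zeta\}$. Then $z^+$ is faint, and
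\[4\,\bE\|\bar Az^+\|_2^2\le I(z;\zeta)+\ell .\]
\end{lemma}
\Proof The vector $z^+$ lies in $\Xs$ by convexity and satisfies (\ref{faint}) by Jensen's inequality. Let $h(\zeta)=\bar Az^+\in\cY$ and
\[f(z,\zeta)=6h(\zeta)^T\bar Az-2\|h(\zeta)\|_2^2 .\]
Conditioning on $\zeta$ gives $\bE f=4\bE\|\bar Az^+\|_2^2$. Let $\bE_\otimes$ denote expectation under the product of the marginal distributions of $z$ and $\zeta$. By (\ref{faint}), $\bE_\otimes e^f\le e^\ell$. It remains to use $\bE f\le I(z;\zeta)+\ln\bE_\otimes e^f$.\qed

\begin{lemma}\label{lem:step}
Let $\rho>\RiskOpt_{1/8}$ and let $z$ be faint. On an extended probability space there is a random variable $\zeta$ such that the faint vector $z^+=\bE\{z|\zeta\}$ satisfies
\[\|Bz-Bz^+\|\le2\rho\ \ \hbox{a.s.},\qquad\bE\|\bar Az^+\|_2^2\le\tfrac12\bE\|\bar Az\|_2^2+\tfrac12\ell .\]
\end{lemma}
\Proof Take an estimate $\wh w$ with $\frac18$-risk less than $\rho$. For $u\in\Xs$ let
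\[G_u=\{\omega:\|\wh w(\omega)-B(\bar x+u)\|\le\rho\},\qquad p_u=Q_u(G_u)\ge7/8 .\]
Let $Q_u'$ and $Q_u''$ be $Q_u$ conditioned on $G_u$ and on its complement. Then
\[p_u\KL(Q_u'\|Q_0)+(1-p_u)\KL(Q_u''\|Q_0)=\KL(Q_u\|Q_0)+{\rm Ent}(p_u),\]
where ${\rm Ent}\le\ln2$ is the binary entropy, and the second term on the left is absent if $p_u=1$. By (\ref{kl}) and $2\ln2\le\ell$, we get $\KL(Q_u'\|Q_0)\le2\|\bar Au\|_2^2+\ell$.

Given $z$, draw $\zeta$ from $Q_z'$. This leaves the distribution of $z$ unchanged, and
\[I(z;\zeta)\le\bE\,\KL(Q_z'\|Q_0)\le2\,\bE\|\bar Az\|_2^2+\ell .\]
Lemma \ref{lem:inf} now gives the second claim. By construction $\|\wh w(\zeta)-B(\bar x+z)\|\le\rho$ almost surely. Taking the conditional expectation given $\zeta$, we get the same bound for $z^+$, and the first claim follows.\qed

\begin{lemma}\label{lem:init}
If there is a faint $z$ with $\|Bz\|\ge R$ a.s., then there is a faint $z_0$ with $\|Bz_0\|\ge R/2$ a.s.\ and $\bE\|\bar Az_0\|_2^2\le r+\ell$.
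\end{lemma}
\Proof Suppose first that $r=\rank B$. On the range of $B$, a $\frac12$-net of the dual unit ball gives at most $5^r$ linear forms $f_i$ with $\frac12\|w\|\le\max_if_i(w)\le\|w\|$. Let $\zeta$ be the first index with $f_\zeta(Bz)\ge R/2$, and let $z_0=\bE\{z|\zeta\}$. Then $\|Bz_0\|\ge f_\zeta(Bz_0)\ge R/2$. Since $I(z;\zeta)\le r\ln5$, Lemma \ref{lem:inf} gives the claim.

Now suppose that $r=\rank A$, and take $z_0=z$. For $s>0$, a maximal $\frac s2$-separated subset of $\{h\in\cY:\|h\|_2=s\}$ has at most $5^r$ points. If $y\in\cY$ and $\|y\|_2\ge s$, then $sy/\|y\|_2\in\cY$ is within $s/2$ of one of these points $h$, so $h^Ty\ge7s^2/8$. By (\ref{faint}) and Markov's inequality,
\[\Prob\{\|\bar Az\|_2\ge s\}\le5^re^{\ell+2s^2-21s^2/4}\le e^{2r+\ell-3s^2}.\]
Integration gives $\bE\|\bar Az\|_2^2\le(2r+\ell+1)/3\le r+\ell$.\qed

\subsection{Completing the proof}
If $\RiskOpt_\epsilon=0$, then $B$ vanishes on $\Xs$ by (\ref{two}), and $H=0$ will do. Assume that $\RiskOpt_\epsilon>0$.

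Suppose that the second alternative of Lemma \ref{lem:dual} holds for some $R$, and fix $\rho>\RiskOpt_{1/8}$. Start with $z_0$ from Lemma \ref{lem:init}, and define $z_{j+1}=z_j^+$ by Lemma \ref{lem:step}. Then
\[\bE\|\bar Az_J\|_2^2\le2^{-J}(r+\ell)+\ell\le2\ell ,\]
so $\bE\|Bz_J\|^2\le36\,\RiskOpt_\epsilon^2$ by (\ref{two}). Therefore
\[R/2\le\bE\|Bz_0\|\le2J\rho+6\,\RiskOpt_\epsilon .\]
Letting $\rho$ decrease to $\RiskOpt_{1/8}$, we see that the second alternative is impossible for $R=12.5\,\RiskOpt_\epsilon+4J\,\RiskOpt_{1/8}$. The first alternative for this $R$ is (\ref{mainb}).

If the norm is Euclidean, conditional expectation is an orthogonal projection, so
\[\bE\|Bz_j\|^2-\bE\|Bz_{j+1}\|^2=\bE\|Bz_j-Bz_{j+1}\|^2\le4\rho^2 .\]
Hence $R/2\le2\sqrt J\rho+6\,\RiskOpt_\epsilon$, and we conclude in the same way.\qed

\paragraph{Discussion.} Proposition \ref{main} applies, with arbitrary $A$ and $B$, to $\ell_1$-balls, nuclear norm balls, and the intersections of ellitopes with symmetric polytopes from \cite{JN22}. The nonoptimality factor is an absolute constant as soon as $\ln(1/\epsilon)\ge r$.

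Up to a factor 2, $\mR[H]$ is the optimal recovery error under {\sl adversarial} noise from the set $\{\xi:\|H^T\xi\|_\infty\le1\}$. So the proposition extends Donoho's comparison of statistical estimation with optimal recovery \cite{Don} from linear forms to linear maps on symmetric sets, with the noise set chosen to fit the problem.

\section{Limits of polyhedral estimation}\label{sec:lim}
In this section $\xi\sim\cN(0,I_m)$. The lower bounds hold for every $H$, admissible or not, with any number of columns.

\subsection{The logarithmic factor is sharp}
\begin{proposition}\label{sharp}
There is an absolute constant $C$ with the following property. For every integer $L\ge1$, every $\epsilon\le1/8$ and every $m\ge C^L\ell$, there are a convex compact set $\cX=-\cX$, a matrix $A$ with $m$ rows, a matrix $B$ and a norm $\|\cdot\|_{\rm path}$ such that
\begin{itemize}
\item[\rm(i)] for the norm $\|\cdot\|_{\rm path}$, $\RiskOpt_\epsilon\le90$ and $\Risk_\epsilon[H]\ge L/4$ for all $H$;
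\item[\rm(ii)] for the norm $\|\cdot\|_2$, $\RiskOpt_\epsilon\le19$ and $\Risk_\epsilon[H]\ge\sqrt L/4$ for all $H$.
\end{itemize}
\end{proposition}
The proof is in Section \ref{app:tree}. Taking $L$ as large as possible and using Proposition \ref{main}, we obtain for all $m\ge1$ and $\epsilon\le1/8$
\[
c\ln\Big(2+\frac m{\ln(1/\epsilon)}\Big)\le\sup\,\frac{\inf_H\Risk_\epsilon[H]}{\RiskOpt_\epsilon}\le O(1)\ln\Big(2+\frac m{\ln(1/\epsilon)}\Big).
\]
The supremum is over Gaussian problems with $m$ observations, a symmetric signal set and $\RiskOpt_\epsilon>0$. For $m<C\ell$ the lower bound holds because the ratio is at least 1. If only Euclidean norms are allowed, the same relations hold with the square root of the logarithm.

\subsection{Symmetry is needed}
For a general convex $\cX$ and sub-Gaussian noise, $\mR[H]$ depends on $\cX$ only through $\Xs$. Thus (\ref{mainb}) remains true with the minimax risks taken over $\Xs$. They cannot be replaced with the minimax risks over $\cX$.
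\begin{proposition}\label{asym}
For all large $d$ and $m=d(d+3)/2$, there are a semidefinite representable convex compact set $\cX\subset\bR^m$ and a diagonal matrix $A$ such that, for $B=I_m$ and $\|\cdot\|=\|\cdot\|_2$,
\[\RiskOpt_{1/8}\le O(1)\,m^{1/12},\qquad\Risk_{1/8}[H]\ge c\,m^{1/6}\quad\hbox{for all }H .\]
\end{proposition}
The proof is in Section \ref{app:asym}. Least squares is known to be polynomially suboptimal on some convex sets \cite{Bir,Zha,Cha}. Our set contains all rotations of one elongated body of this kind, so that no choice of norm for the residual helps.

\section{Contrast matrices of polynomial size}\label{sec:size}
\subsection{Efficient design in the spectratopic sub-Gaussian case}\label{sec:eff}
A {\sl basic spectratope} of size $\sum_kd_k$ is a bounded set
\[\{y:\ \exists t\in{\cal T}:\ R_k^2[y]\preceq t_kI_{d_k}\ \forall k\},\]
where the $R_k[\cdot]$ are linear maps into symmetric $d_k\times d_k$ matrices, and ${\cal T}$ is a downward closed convex compact subset of the nonnegative orthant with nonempty interior. As in \cite[Section 4.6]{JN}, let $\cX$ be a basic spectratope of size $D$, and let $\cB_*$ be a linear image of one of size $F$.

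Boundedness forces $n\le D^2$ and $\nu\le F^2$. So Proposition \ref{main} gives a contrast matrix with risk at most $O(1)\ln(2\min[D,F])\,\RiskOpt_\epsilon$. Part of this gain over (\ref{old}) can be obtained efficiently.

\begin{proposition}\label{eff}
In the spectratopic sub-Gaussian case one can efficiently compute an admissible $H$ with at most $10m^5$ columns such that
\[\mR[H]\le O(1)\sqrt{\ln(2D)\ln(2F)\ln(1/\epsilon)}\;\RiskOpt_{1/8}.\]
\end{proposition}
\Proof We use the following fact, established in the proof of \cite[Proposition 4.5]{JN}. The convex design problem of that paper, with its parameter $\kappa$ set to 1, yields $\tau\ge0$ and $\Theta\succeq0$ such that
\begin{equation}\label{sdp}
\begin{array}{c}
\|Bz\|\le\tau+z^TA^T\Theta Az\quad\forall z\in\cX,\\[2pt]
\tau+\sigma^2\Tr\,\Theta\le O(1)\sqrt{\ln(2D)\ln(2F)}\,\RiskOpt_{1/8}.
\end{array}
\end{equation}
Only the conversion of $\Theta$ into $H$ is new.

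Work in an orthonormal eigenbasis of $\Theta$, with eigenvalues $\theta_1\ge\dots\ge\theta_m$. Split the indices into consecutive groups $I_j$ of sizes $b_j=\lceil\log_2(j+1)\rceil$; the last group may be smaller. Put $\kappa^2=\frac92\ln(40/\epsilon)$. The columns of $H$ are the vectors $h/(\kappa\sigma b_j)$, where $h$ runs through the integer vectors supported on $I_j$ with $\|h\|_2\le\frac32\sqrt{b_j}$.

These vectors satisfy $\|h\|_1\le\frac32b_j$, so group $j$ contributes at most $(e^{3/2}\sum_{i\in\mathbf Z}e^{-|i|})^{b_j}\le10^{b_j}$ columns. The total is at most $10m^5$. For each such $h$ we have $\Prob\{|h^T\xi_x|>\kappa\sigma b_j\}\le2(\epsilon/40)^{b_j}$. At most $2^{b-1}$ groups have $b_j=b$, so the total failure probability is at most $\sum_{b\ge1}(\epsilon/2)^b\le\epsilon$. Thus $H$ is admissible.

For a unit vector $e$ supported on $I_j$, rounding $\sqrt{b_j}\,e$ gives one of our vectors $h$ with $h^Te\ge\frac12\sqrt{b_j}$. Hence $\|H^Ty\|_\infty\le1$ implies $\|y_{I_j}\|_2^2\le4\kappa^2\sigma^2b_j$ for all $j$. Since $b_1=1$ and $b_{j+1}\le2b_j$, it follows that
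\[y^T\Theta y\le4\kappa^2\sigma^2\sum_jb_j\max_{i\in I_j}\theta_i\le12\kappa^2\sigma^2\Tr\,\Theta .\]
For $z$ feasible in (\ref{RH}), apply (\ref{sdp}) to $z/(2\kappa)$. This gives $\|Bz\|\le2\kappa(\tau+12\sigma^2\Tr\,\Theta)$.\qed

\subsection{General signal sets require many contrasts}\label{sec:many}
\begin{proposition}\label{many}
In the motivating example, let $N\ge1$, $p=2+\ln N$ and $\sigma=3p/d$. Every admissible $H$ with at most $N$ columns satisfies
\[\mR[H]\ge c\,d^{1/4}p^{-1/2}\,\RiskOpt_{1/8}.\]
\end{proposition}
\Proof View the columns $h_j$ as $d\times d$ matrices. Admissibility implies that their Frobenius norms are at most $1/\sigma$. Let $a,b$ be independent vectors of random signs. Two applications of Khinchin's inequality bound the $L_p$-norm of $a^Th_jb$ by $p/\sigma$. Therefore $\bE\max_j|a^Th_jb|\le N^{1/p}p/\sigma\le d$. So for some $a,b$ the matrix $2ab^T/d$ is feasible in (\ref{RH}), and $\mR[H]\ge2$. On the other hand, $\RiskOpt_{1/8}^2\le O(1)p/\sqrt d$ by (\ref{nuc}).\qed

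Here $m=d^2$. Thus the bound on $\mR[H]$ in (\ref{mainb}) may require $\exp\{c\,m^{1/4}/\ln^2m\}$ columns. Unlike the results of Section \ref{sec:lim}, this statement concerns only $\mR[H]$. We do not prove it for $\Risk_\epsilon[H]$.

\appendix
\section{Appendix: proofs of the lower bounds}
\subsection{A common scheme}
Let $\gamma$ denote the standard Gaussian measure. We use the following inequality \cite{Mau}, valid for every closed set $G$ and every $s\ge0$:
\begin{equation}\label{conc}
\gamma(G)\,\gamma\{y:{\rm dist}(y,G)>s\}\le e^{-s^2/4}.
\end{equation}
We also use that a uniformly distributed unit vector $e\in\bR^d$ satisfies $\Prob\{|e^Tf|>\delta\}\le2e^{-d\delta^2/2}$ for every fixed unit vector $f$.

Fix $H$ and put $p(y)=\|H^Ty\|_\infty$. In both proofs we draw a signal $x$ at random, independently of $\xi$, and declare certain points of $\cX$ {\sl close} to $x$. We also choose a continuous function $\Phi$, and let $q$ be a median of $\Phi(\xi)$. By (\ref{conc}), the set
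\[G_0=\{y:{\rm dist}(y,\{\Phi\le q\})\le4\}\]
has $\gamma(G_0)\ge0.96$. We then show that each of the following events has probability at least $0.9$:
\begin{itemize}
\item[(I)] $p(\omega-Au)\ge\Phi(\xi)$ for all close $u\in\cX$;
\item[(II)] $p(\omega-Au')\le q$ for some $u'\in\cX$ which is not close.
\end{itemize}
With probability at least $0.3$, both events occur and $\Phi(\xi)\ge q$. In that case $u'$ is at least as good as every close point, so some optimal solution in (\ref{est}) is not close. Hence for some fixed signal this happens with probability at least $0.3>\epsilon$.

\subsection{Proof of Proposition \ref{sharp}}\label{app:tree}
Signals will be signed masses on the leaves of a tree. Mass at a node leaves an excess of energy in subspaces that identify the ancestors of the node. Quadratic tests can exploit this, while minimizing a convex function of the residual cannot.

\paragraph{1$^o$. Construction.} For $1\le i\le L$ let $s_i=2^{10(L+i)}\lceil\ell\rceil$. Consider the rooted tree of depth $L$ in which each node of level $i-1$ has $M_i=\lceil e^{s_i}\rceil$ children. The set $V_i$ of nodes of level $i$ has at most $e^{2s_i}$ elements. The {\sl path} of a leaf $t$ consists of $t$ and its ancestors other than the root.

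For $0\le k<i\le L$ put
\[\eta_0=2^{-L},\quad\eta_k=2^{-k}\ (k\ge1),\quad a_{ik}^2=\eta_ks_i/8,\quad\beta_{ik}=\eta_ka_{ik},\quad d_{ik}=10\cdot16^ks_i .\]
Then
\begin{equation}\label{par}
\textstyle\sum_ka_{ik}^2\le s_i/8,\qquad\beta_{ik}^2\ge2^{7L+7}\ell .
\end{equation}
Split the coordinates of $\bR^m$ into blocks indexed by $(i,k)$, each of dimension at least $m'=\lfloor m/L^2\rfloor$. In block $(i,k)$ choose subspaces $E_\alpha^{ik}$, $\alpha\in V_{i-k}$, of dimension $d_{ik}$, and unit vectors $e_{vk}$, $v\in V_i$, such that:
\begin{itemize}
\item[(a)] unit vectors from distinct subspaces have inner products of magnitude at most $4^{-L}$;
\item[(b)] $e_{vk}\in E_\alpha^{ik}$, where $\alpha$ is the ancestor of $v$ in $V_{i-k}$ (with $\alpha=v$ when $k=0$);
\item[(c)] $|e_{vk}^Te_{v'k}|\le\eta_k^2$ for distinct $v,v'\in V_i$.
\end{itemize}
Such a choice exists. By a union bound over $\frac14$-nets, independent random subspaces violate (a) with probability at most $e^{4s_i}9^{2d_{ik}}\exp\{-16^{-L}m'/8\}$. This is less than 1 when $m\ge C^L\ell$ with $C$ large. Given (a), property (c) needs checking only for $k\ge1$ and within one subspace. Independent random unit vectors violate it with probability at most $e^{4s_i}e^{-5s_i}<1$.

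For $\lambda\in\bR^{V_L}$, let $\lambda(v)$ be the sum of $\lambda_t$ over the leaves $t$ whose path contains $v$. For $b\in\bR^m$ let $\vartheta(b)=\max_{i,k}\|b_{ik}\|_2/\beta_{ik}$. Define
\begin{gather*}
\cX=\{x=(\lambda,b):\ \|\lambda\|_1+\vartheta(b)/16\le1\},\qquad
[Ax]_{ik}=a_{ik}\sum_{v\in V_i}\lambda(v)e_{vk}+b_{ik},\\
Bx=(\lambda(v))_{v\ne{\rm root}},\qquad\|w\|_{\rm path}=\max_{t\in V_L}\sum_{v\in{\rm path}(t)}|w_v| .
\end{gather*}
By (c), for $x\in\cX$, $y=Ax$ and $v\in V_i$,
\begin{equation}\label{read}
\|y_{ik}\|_2\le16a_{ik},\qquad|e_{vk}^Ty_{ik}-a_{ik}\lambda(v)|\le16\beta_{ik}.
\end{equation}

\paragraph{2$^o$. An estimate with bounded risk.} Consider a block $(i,k)$ with $k\ge1$ and a node $\alpha\in V_{i-k}$. Let $\Pi$ be the orthogonal projector onto $E^{ik}_\alpha$, and put $\tau=16\beta_{ik}$. We {\sl flag} $\alpha$ in this block if
\[Z:=\|\Pi\omega_{ik}\|_2^2-d_{ik}\ge4\tau^2 .\]
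With $\mu=\|\Pi y_{ik}\|_2$ we have $Z=\mu^2+2\mu g+(\chi-d_{ik})$, where $g\sim\cN(0,1)$ and $\chi\sim\chi^2_{d_{ik}}$.

Put $\varsigma=3s_{i-k}\le d_{ik}$. By the standard Gaussian and chi-square tail bounds, $g^2\le2\varsigma$ and $|\chi-d_{ik}|\le4\sqrt{d_{ik}\varsigma}$ outside an event of probability $4e^{-\varsigma}$. Over all blocks and nodes, these events have total probability at most $4L^2e^{-s_1}\le\epsilon/2$. Assume that none of them occurs. Since
\[16d_{ik}\varsigma=480\cdot2^{-6k}s_i^2\le1024\cdot2^{-6k}s_i^2=\tau^4\]
and $2\mu|g|\le\mu^2/2+2g^2$, we get $|Z-\mu^2|\le\mu^2/2+2\tau^2$. So $\mu\ge\tau$ if $\alpha$ is flagged, and $\mu\le4\tau$ otherwise. In the latter case (\ref{read}) and (b) give
\begin{equation}\label{small}
|\lambda(v)|\le80\cdot2^{-k}\quad\hbox{for all descendants $v\in V_i$ of $\alpha$.}
\end{equation}
Suppose that $T$ nodes are flagged in the block. For each of them take a unit vector $f_\alpha\in E^{ik}_\alpha$ with $f_\alpha^Ty_{ik}\ge\tau$. Summing and using (a) and (\ref{read}), we get $T\tau\le16a_{ik}\sqrt{T+4^{-L}T^2}$. This means $4^{-k}\le1/T+4^{-L}$, so $T\le4^L$ because $k<L$.

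{\sl Mark} all flagged nodes and their ancestors other than the root. There are at most $L^34^L$ marked nodes. Put $\wh w_v=e_{v0}^T\omega_{i0}/a_{i0}$ for marked $v\in V_i$, and $\wh w_v=0$ for all other nodes. The marking is independent of the noise in the blocks $(i,0)$. So by (\ref{par}), outside a further event of probability $\epsilon/2$, all marked $v\in V_i$, $i\le L$, satisfy $|e_{v0}^T\xi_{i0}|\le\beta_{i0}$. By (\ref{read}), they then satisfy $|\wh w_v-\lambda(v)|\le17\cdot2^{-L}$.

On any path the marked nodes form an initial segment. The first unmarked node contributes an error of at most 1, and (\ref{small}) applies to all nodes below it. Hence with probability at least $1-\epsilon$,
\[\|\wh w-Bx\|_{\rm path}\le17L2^{-L}+1+80\le90 .\]
For the Euclidean norm, let $\tilde x=(\tilde\lambda,\tilde b)$ minimize $\|B\tilde x-\wh w\|_{\rm path}$ over $\cX$, and put $\delta=\tilde\lambda-\lambda$. On the same event,
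\[\|B(\tilde x-x)\|_2^2=\sum_{t\in V_L}\delta_t\sum_{v\in{\rm path}(t)}\delta(v)\le2\cdot180<19^2 .\]

\paragraph{3$^o$. Event (I).} Let $t$ be a uniformly distributed leaf, and let the signal be $x^t=({\bf1}_t,0)$, the unit mass at $t$. Call $u=(\lambda,b)$ close to $x^t$ if $\lambda(v)\ge3/4$ for some $v\in{\rm path}(t)$. A point which is not close has error at least $L/4$ in the path norm and at least $\sqrt L/4$ in the Euclidean norm. So it remains to verify (I) and (II). We take
\[\Phi(y)=\min\{p(y-Au):\ u\in\tfrac12\cX\}.\]

Fix $\xi$. Suppose that (I) fails for $T=4^L$ leaves $t$ with distinct ancestors in $V_1$, and let $u^t$ be the corresponding close points. Let $\lambda^t$ be the restriction of the first component of $u^t$ to the level-one subtree containing $t$. Then $\|\lambda^t\|_1\ge3/4$, so $u^t-(\lambda^t,0)\in\frac14\cX$.

The vector $\bar\lambda=T^{-1}\sum_t(\lambda^t-{\bf1}_t)$ satisfies $\|\bar\lambda\|_1\le2$ and $|\bar\lambda(v)|\le2/T$ for all nodes $v$ other than the root. By (c),
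\[\|[A(\bar\lambda,0)]_{ik}\|_2^2\le a_{ik}^2(4/T+4\eta_k^2)\le8\beta_{ik}^2 .\]
Thus $A(\bar\lambda,0)=A(0,b)$ for some $(0,b)\in\frac14\cX$. It follows that $T^{-1}\sum_tA(u^t-x^t)\in\frac12A\cX$. By convexity of $p$,
\[\Phi(\xi)\le T^{-1}\sum_tp(\xi+Ax^t-Au^t)<\Phi(\xi),\]
a contradiction. Therefore (I) fails with probability at most $4^L/M_1<0.1$.

\paragraph{4$^o$. Event (II).} It suffices to show that, with probability at least $0.9$,
\begin{equation}\label{dec}
\omega=y+b\quad\hbox{with}\quad\Phi(y)\le q,\quad\vartheta(b)\le5 .
\end{equation}
Indeed, let $u$ attain the minimum defining $\Phi(y)$. Then $u'=u+(0,b)\in\cX$ and $p(\omega-Au')\le q$. The first component of $u'$ has $\ell_1$-norm at most $1/2$, so $u'$ is not close.

Number the blocks $j=1,2,\dots$ in the lexicographic order of $(i,k)$. Let $G_j$ be the sum of $G_{j-1}$ and the Euclidean ball of radius $4\beta_{ik}$ in block $j$. Let $\omega^j$ have its first $j$ blocks taken from $\omega$, and the others from an independent standard Gaussian vector. We claim that
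\begin{equation}\label{hyb}
\Prob\{\omega^j\notin G_j\}\le\Prob\{\omega^{j-1}\notin G_{j-1}\}+2e^{-\beta_{ik}^2}+e^{-3s_i/8}.
\end{equation}
By (\ref{par}) the error terms sum to less than $0.01$. So the claim places $\omega$ in the last set $G_j$ with probability at least $0.95$. Since all $\beta_{ik}\ge4$, this gives (\ref{dec}).

To prove (\ref{hyb}), condition on the ancestor $\alpha$ of $t$ at level $i-1$ and on all blocks of $\omega^j$ except block $j$. The conditional distribution of the level-$i$ node of ${\rm path}(t)$ over the children $v$ of $\alpha$ is $\pi_v=f_v/\sum_{v'}f_{v'}$. Here $f_v$ is the density with respect to $\gamma$, given $v$, of the blocks $(i,k')$ with $k'<k$; we put $f_v=1$ if $k=0$. By (\ref{par}), $\int f_v^2d\gamma\le e^{s_i/8}$. Therefore
\[\bE\|\pi\|_2=M_i^{-1}\int\Big(\sum_vf_v^2\Big)^{1/2}d\gamma\le\big(e^{s_i/8}/M_i\big)^{1/2}\le e^{-7s_i/16}.\]
So $\|\pi\|_2^2\le e^{-s_i/8}$ outside an event of probability $e^{-3s_i/8}$. Assume this bound, and write $\beta=\beta_{ik}$. The usual second moment formula for Gaussian mixtures and (c) show that the conditional density $f$ of $\omega_{ik}$ with respect to $\gamma$ satisfies
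\[\int f^2d\gamma=\sum_{v,v'}\pi_v\pi_{v'}\exp\{a_{ik}^2e_{vk}^Te_{v'k}\}\le1+e^{\beta^2}\le2e^{\beta^2}.\]

Let $G$ be the section of $G_{j-1}$ in block $j$ at the fixed values of the other blocks. The corresponding section $G^+$ of $G_j$ is the $4\beta$-neighborhood of $G$. The conditional probability of $\omega^{j-1}\notin G_{j-1}$ is $1-\gamma(G)$, so it is enough to show that
\[\int_{(G^+)^c}f\,d\gamma\le1-\gamma(G)+2e^{-\beta^2}.\]
This is trivial if $\gamma(G)\le2e^{-\beta^2}$. Otherwise $\gamma((G^+)^c)\le\frac12e^{-3\beta^2}$ by (\ref{conc}), and the integral is at most $e^{-\beta^2}$ by the Cauchy--Schwarz inequality. This proves (\ref{hyb}).\qed

\subsection{Proof of Proposition \ref{asym}}\label{app:asym}
\paragraph{1$^o$. Construction.} Identify $\bR^m$ with $\bS^d\times\bR^d$, where the space $\bS^d$ of symmetric matrices carries the Frobenius norm $\|\cdot\|_F$. Let $R=d^{1/3}/8$, let $[\cdot]_+$ denote the positive part of a symmetric matrix, and put
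\[\cX=\{(Q,z):\ zz^T\preceq Q,\ \Tr[Q-2RI]_+\le R^2\},\qquad A(Q,z)=(dQ,z).\]
This set is convex, compact and semidefinite representable. Write $\omega=(\omega_1,\omega_2)$ and $\xi=(\xi_1,\xi_2)$. We show that, for large $d$, $\RiskOpt_{1/8}\le5\sqrt R$ and $\Risk_{1/8}[H]\ge R/100$.

\paragraph{2$^o$. The minimax risk.} Let $\wh Q=\omega_1/d$. Then $\|\wh Q-Q\|_F\le1$ with probability tending to 1. Let $\Pi$ be the projector onto the span of the eigenvectors of $\wh Q$ with eigenvalues above $4R$. The matrix $Q$ has at most $R$ eigenvalues above $3R$, so on this event $\rank\Pi\le R$. Also, $zz^T\preceq Q$ gives $\|(I-\Pi)z\|_2^2\le4R+1$.

Since $\xi_2$ is independent of $\Pi$, we have $\|\Pi\xi_2\|_2^2\le16R$ with conditional probability at least $15/16$. So with probability at least $7/8$, the estimate $(\wh Q,\Pi\omega_2)$ has squared error at most $20R+2\le25R$.

\paragraph{3$^o$. Event (I).} Let $e$ be uniform on the unit sphere of $\bR^d$, and take the signal
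\[x^e=(Q_e,Re),\qquad Q_e=R^2ee^T+R(I-ee^T).\]
Call $u\in\cX$ close if $\|u-x^e\|_2\le R/100$. Put
\[\cD=\{(\Delta,b):\|\Delta\|_F\le R/100,\ \|b\|_2\le\sqrt R/4\},\qquad\Phi(y)=\min_{u\in\cD}p(y-Au).\]
A close point has the form $u=(Q_e+\Delta,z)$, where $\|\Delta\|_F\le R/100$ and $z=(1+\theta)Re+b$ with $b\perp e$ and $|\theta|\le0.01$. From $zz^T\preceq Q_e+\Delta\preceq1.01Q_e$ we get $(1+\theta)^2+\|b\|_2^2/R\le1.01$. Hence $\|b\|_2^2\le0.03R$.

Fix $\xi$, and suppose that (I) fails for a set of vectors $e$ of measure at least $0.1$. For large $d$ we have $2\lceil R\rceil\exp\{-d/(2R^2)\}<0.1$. So we can pick from this set, one at a time, $\lceil R\rceil$ vectors with pairwise inner products of magnitude at most $1/R$. Average the corresponding differences $u-x^e$. The second component of the average has norm at most
\[\sqrt{0.03R}+0.01R\sqrt{2/R}\le\sqrt R/4,\]
so the average lies in $\cD$. As in Section \ref{app:tree}, convexity of $p$ gives the contradiction $\Phi(\xi)<\Phi(\xi)$.

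\paragraph{4$^o$. Event (II).} Let
\[\xi_2'=\|\xi_2\|_2\,\frac{\xi_2+Re}{\|\xi_2+Re\|_2}.\]
This vector has a rotation invariant distribution and the same norm as $\xi_2$, and it is independent of $\xi_1$. So $(\xi_1,\xi_2')$ is standard Gaussian, and lies in $G_0$ with probability at least $0.96$. With probability tending to 1,
\[\|\xi_2+Re-\xi_2'\|_2\le\frac{R^2+2R|e^T\xi_2|}{\|\xi_2\|_2}\le\frac{2R^2}{\sqrt d}\le0.09\sqrt R .\]
We have $\omega=A(Q_e,0)+(\xi_1,\xi_2+Re)$. So on these two events there is $u'=(Q_e+\Delta,b)$ with
\[p(\omega-Au')\le q,\qquad\|\Delta\|_F\le\frac R{100}+\frac4d\le\frac R2,\qquad\|b\|_2\le0.34\sqrt R+4\le\frac{\sqrt R}2 .\]
This point belongs to $\cX$, because $bb^T\preceq\frac R2I\preceq Q_e+\Delta\preceq2RI+R^2ee^T$. It is not close, because $\|b-Re\|_2\ge R/2$. Thus (II) holds with probability at least $0.9$.\qed

\end{document}
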